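\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\mon}{mon}

\title{A short approach to monomial convergence on $\ell_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short, self-contained proofs of the theorem of Bayart, Defant and
Schl\"uters on monomial convergence of bounded holomorphic functions on the ball
of $\ell_r$, $1\le r\le\infty$, and of their estimate for unconditional basis
constants, with the same constants. The upper estimates all come from one weighted
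coefficient inequality. Its weight is multiplicative, so the convergence question
reduces to an Euler product.
\end{abstract}

\section{Introduction}

Let $1\le r\le\infty$, and let $H_\infty(B_{\ell_r})$ be the space of bounded
holomorphic functions on the open unit ball of $\ell_r$. Such a function has
coefficients $c_\alpha(f)=\partial^\alpha f(0)/\alpha!$, indexed by the finitely
supported multi indices $\alpha\in\N_0^{(\N)}$. Following Defant, Maestre and
Prengel \cite{DMP}, one asks for the size of
\[
\mon H_\infty(B_{\ell_r})=\Big\{z\in B_{\ell_r}:\
\sum_\alpha|c_\alpha(f)z^\alpha|<\infty\ \text{ for all }f\in H_\infty(B_{\ell_r})\Big\},
\]
and of the analogous set $\mon\mathcal P(^m\ell_r)\subset\ell_r$ for continuous
$m$-homogeneous polynomials.

After the work of Lempert \cite{Le} on $r=1$ and of Bayart, Defant, Frerick,
Maestre and Sevilla-Peris \cite{BDFMS} on $r=\infty$, the whole scale was treated
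by Bayart, Defant and Schl\"uters \cite{BDS}. Their paper has two central
statements: an estimate for unconditional basis constants \cite[Theorem~3.2]{BDS},
and its main application, which locates $\mon H_\infty(B_{\ell_r})$ on a
logarithmic scale \cite[Theorem~5.5]{BDS}. We prove both in full, as
Theorem~\ref{unc} and as Theorem~\ref{hol} with Corollary~\ref{cor}.

In \cite{BDS} the first statement is obtained by polarization. For $r\ge2$ it also
needs a lemma from \cite{BDFMS} that rests on hypercontractivity. The second
statement is proved for $r\le2$ by the Konyagin--Queff\'elec decomposition
\cite{KQ} and a series of counting lemmas, and for $r\ge2$ by quoting the main
theorem of \cite{BDFMS}. Its sharpness is deduced from Bayart's estimates for
random polynomials on $\ell_r$ \cite{Ba}.

Later work gives finer descriptions and builds on these tools. Galicer, Mansilla,
Muro and Sevilla-Peris \cite{GMMS} treat $1<r\le2$ by combining
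\cite[Lemma~3.5]{BDS} with rearrangements and a splitting of multi indices into
even and tetrahedral parts. Wang \cite{Wa} determines the sets of monomial
convergence for all holomorphic functions and for homogeneous polynomials; for the
former he applies \cite[Theorem~3.2]{BDS} to a partition of the multi indices by
their degrees on dyadic blocks. See also \cite{Lor} for $r>2$. The inclusions
below are slightly stronger than those of \cite{BDS}, but we claim novelty only
for the argument.

The idea is as follows. Cauchy's estimate bounds the gradient of a polynomial.
Averaging this bound over a torus gives a coefficient inequality
(Lemma~\ref{key}) in which the loss at the multi index $\gamma$ is a product
$\omega(\gamma)=\prod_k\omega(\gamma_k)$, with $\omega(\nu)$ of at most linear
growth. Replacing $\omega(\gamma)$ by $C^{|\gamma|}$ gives the first statement.
Keeping it, we can sum over all multi indices at once by an Euler product, and
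this gives the second. No index sets have to be counted, and no factor $C^m$ has
to be removed afterwards. Lempert's result for $H_\infty(B_{\ell_1})$ comes out as
the case $r=1$. For sharpness, one random multilinear form on Hilbert space serves
for every $r$. Only textbook facts are used without proof.

Several ingredients are known. Separating the last variable of a monomial, and
combining Cauchy's coefficient estimate (see \cite{Le,Bo}) with the multinomial
formula, are steps of \cite{BDS}. The gradient bound is the case of Harris'
inequality \cite{Ha} used there. Lemma~\ref{helson} is due to Helson \cite{He};
Carando, Defant and Sevilla-Peris \cite{CDS} used it to obtain a weighted
Bohnenblust--Hille inequality. Sums ordered by their largest indices occur in
\cite{BDFMS}. Lemma~\ref{random} is a standard estimate of Kahane--Salem--Zygmund
type, cf.\ \cite{Va}.

\section{Preliminaries}

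Throughout, $s=\min(r,2)$, $s'$ is the conjugate exponent, and
$\sigma=1-1/s=1/s'$. Products of sequences are taken coordinatewise, $0^0=1$, and
$\|f\|_\infty$ is the supremum of $|f|$ on $B_{\ell_r}$. The torus $\T^n$ carries
its normalized Haar measure. By Cauchy's estimate, the $m$-homogeneous Taylor
polynomials of $f\in H_\infty(B_{\ell_r})$ have norm at most $\|f\|_\infty$.

For $\alpha\ne0$ let $\kappa(\alpha)$ be the largest $k$ with $\alpha_k\neq0$, and
put $\alpha^*=\alpha-e_{\kappa(\alpha)}$. For a set $J$ of multi indices of order
$m\ge1$ let $J^*=\{\alpha^*:\alpha\in J\}$. If multi indices are written as
nondecreasing tuples, this operation deletes the last entry, so $J^*$ is the
reduced set of \cite{BDS}.

Our weight is $\omega(\gamma)=\prod_k\omega(\gamma_k)$, where for $\nu\in\N_0$
\[
\omega(\nu)=\begin{cases}
e^\nu\,\nu!/\nu^\nu&\text{if }r<2,\\
\nu+1&\text{if }r\ge2.
\end{cases}
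\]
Clearly $\omega(\gamma)\le e^{|\gamma|}$ in the first case and
$\omega(\gamma)\le2^{|\gamma|}$ in the second. In both cases
\begin{equation}\label{growth}
\omega(0)=1,\qquad \omega(\nu)\le e\nu\quad(\nu\ge1),
\end{equation}
because $\log\nu!\le\log\nu+\int_1^\nu\log t\dd t$.

\section{Unconditionality}

The following is \cite[Theorem~3.2]{BDS}.

\begin{theorem}\label{unc}
Let $1\le r\le\infty$, $m\ge1$, and let $J$ be a finite set of multi indices of
order $m$. For all $P\in\mathcal P(^m\ell_r)$ and $u\in\ell_r$,
\[
\sum_{\alpha\in J}|c_\alpha(P)u^\alpha|\le C(m,r)\,|J^*|^\sigma\|u\|_r^m\|P\|_\infty,
\qquad
C(m,r)=\begin{cases}em\,e^{(m-1)/r}&\text{if }r<2,\\ em\,2^{(m-1)/2}&\text{if }r\ge2.\end{cases}
\]
In particular, the monomials $z^\alpha$, $\alpha\in J$, have unconditional basis
constant at most $C(m,r)|J^*|^\sigma$ in $\mathcal P(^m\ell_r)$.
\end{theorem}

We need two lemmas. The first is Helson's inequality. We include its classical
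proof; the case of one variable is Carleman's inequality, see \cite{Vu}.

\begin{lemma}\label{helson}
Every polynomial $Q=\sum_\gamma q_\gamma\zeta^\gamma$ on $\C^n$ satisfies
\[
\Big(\sum_\gamma\frac{|q_\gamma|^2}{\prod_k(\gamma_k+1)}\Big)^{1/2}\le\|Q\|_{L^1(\T^n)}.
\]
\end{lemma}

\begin{proof}
Let $n=1$ and $Q\ne0$. Divide $Q$ by the finite Blaschke product $B$ of its zeros
in the open disc, and let $g$ be a holomorphic square root of the quotient. With
$h=Bg$ we have $Q=gh$ and $\|g\|_{L^2}^2=\|h\|_{L^2}^2=\|Q\|_{L^1}$. By
Cauchy--Schwarz, $|q_\nu|^2/(\nu+1)\le\sum_{i+j=\nu}|\hat g(i)|^2|\hat h(j)|^2$,
and we sum over $\nu$.

For $n>1$ write $Q=\sum_\nu Q_\nu\zeta_n^\nu$. Induction, Minkowski's inequality
and the case $n=1$ bound the left side by
\[
\Big(\sum_\nu\frac{\|Q_\nu\|_{L^1(\T^{n-1})}^2}{\nu+1}\Big)^{1/2}
\le\int_{\T^{n-1}}\Big(\sum_\nu\frac{|Q_\nu|^2}{\nu+1}\Big)^{1/2}
\le\|Q\|_{L^1(\T^n)}.\qedhere
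\]
\end{proof}

\begin{lemma}\label{key}
Let $m\ge1$, $P\in\mathcal P(^m\ell_r)$ and $u\in\ell_r$. For $|\gamma|=m-1$ put
$b_\gamma=\sum_k|c_{\gamma+e_k}(P)\,u^{\gamma+e_k}|$. Then
\[
\Big(\sum_{|\gamma|=m-1}\frac{b_\gamma^s}{\omega(\gamma)}\Big)^{1/s}
\le em\,\|u\|_r^m\|P\|_\infty .
\]
\end{lemma}

\begin{proof}
By monotone convergence and homogeneity we may assume that $u\in[0,\infty)^n$ and
$\|u\|_r=\|P\|_\infty=1$. Let $z,h$ lie in the closed unit ball of $\ell_r^n$.
Cauchy's estimate for $t\mapsto P(z+th)$ on the circle $|t|=1/m$ gives
\[
\Big|\sum_kh_k\,\partial_kP(z)\Big|\le m(1+1/m)^m\le em .
\]
Taking $|h_k|=u_k$ with suitable arguments, we get
$\sum_ku_k|\partial_kP(z)|\le em$. Hence, for every $v\in[0,\infty)^n$ with
$\|v\|_r\le1$,
\begin{equation}\label{gradient}
\sum_ku_k\int_{\T^n}|(\partial_kP)(v\zeta)|\dd\zeta\le em .
\end{equation}
The coefficient of $\zeta^\gamma$ in $(\partial_kP)(v\zeta)$ is
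$(\gamma_k+1)c_{\gamma+e_k}v^\gamma$, so its modulus is at least
$|c_{\gamma+e_k}|v^\gamma$.

\emph{The case $r\ge2$.} Take $v=u$. By the triangle inequality in $\ell_2$,
Lemma~\ref{helson} and \eqref{gradient},
\[
\Big(\sum_\gamma\frac{b_\gamma^2}{\omega(\gamma)}\Big)^{1/2}
\le\sum_ku_k\Big(\sum_\gamma\frac{|c_{\gamma+e_k}u^\gamma|^2}{\omega(\gamma)}\Big)^{1/2}\le em .
\]

\emph{The case $r<2$.} Fix $\gamma\in\N_0^n$ of order $d=m-1$ and take
$v_k=(\gamma_k/d)^{1/r}$, or $v=0$ if $d=0$. A Fourier coefficient is bounded by
the $L^1$ norm, so \eqref{gradient} gives
$v^\gamma\sum_k|c_{\gamma+e_k}|u_k\le em$. Since $v^{r\gamma}=\gamma^\gamma/d^d$
and $\omega(\gamma)=e^d\gamma!/\gamma^\gamma$,
\[
\frac{b_\gamma^r}{\omega(\gamma)}\le(em)^r\,\frac{(d/e)^d}{\gamma!}\,u^{r\gamma}
\le(em)^r\,\frac{d!}{\gamma!}\,u^{r\gamma}.
\]
By the multinomial formula, the right sides add up to $(em)^r$.
\end{proof}

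For any numbers $\lambda_\gamma\ge0$ we have
$\sum_{|\alpha|=m}\lambda_{\alpha^*}|c_\alpha(P)u^\alpha|\le\sum_\gamma\lambda_\gamma b_\gamma$.
Lemma~\ref{key} and H\"older's inequality therefore yield
\begin{equation}\label{master}
\sum_{|\alpha|=m}\lambda_{\alpha^*}|c_\alpha(P)u^\alpha|
\le em\,\|u\|_r^m\|P\|_\infty\,
\Big\|\big(\lambda_\gamma\,\omega(\gamma)^{1/s}\big)_{|\gamma|=m-1}\Big\|_{s'} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{unc}]
Let $\lambda$ be the indicator function of $J^*$ in \eqref{master}. Then use
$\omega(\gamma)\le e^{m-1}$ if $r<2$, and $\omega(\gamma)\le2^{m-1}$ if $r\ge2$.
\end{proof}

\section{Monomial convergence}

Given a nonincreasing sequence $w$ in $[0,1]$, we use \eqref{master} with
\begin{equation}\label{lambda}
\lambda_0=1,\qquad\lambda_\gamma=w^\gamma\,w_{\kappa(\gamma)}\quad(\gamma\ne0).
\end{equation}
Since $\kappa(\alpha)\ge\kappa(\alpha^*)$ whenever $\alpha^*\neq0$, we have
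$w^\alpha\le\lambda_{\alpha^*}$ for all $\alpha\neq0$. Thus the left side of
\eqref{master} dominates $\sum_{|\alpha|=m}|c_\alpha(P)(wu)^\alpha|$. The point is
that the largest variable of $\gamma$ occurs at least twice in $\lambda_\gamma$.

\subsection{Polynomials}

The case of a fixed degree illustrates this choice. It is not needed later.

\begin{theorem}\label{pol}
Let $1<r<2$, $m\ge2$, $\delta>\sigma/m$ and
$w_n=n^{-\sigma(m-1)/m}(\log(n+2))^{-\delta}$. Then
$w\cdot\ell_r\subset\mon\mathcal P(^m\ell_r)$.
\end{theorem}

\begin{proof}
The numbers $a_n=w_n^{s'}=n^{-1+1/m}(\log(n+2))^{-\delta/\sigma}$ satisfy
$\sum_{k\le n}a_k\ll na_n$. Ordering by $n=\kappa(\gamma)$, we find
\[
\sum_{|\gamma|=m-1}\lambda_\gamma^{s'}
\le\sum_na_n^2\Big(\sum_{k\le n}a_k\Big)^{m-2}
\ll\sum_n\frac1{n(\log(n+2))^{m\delta/\sigma}}<\infty .
\]
As $\omega(\gamma)\le e^{m-1}$, the claim follows from \eqref{master}.
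\end{proof}

This contains \cite[Theorem~5.3]{BDS}, whose case $m=1$ is trivial. It also gives
the inclusion $\ell_t\subset\mon\mathcal P(^m\ell_r)$ for $t<(mr')'$ from
\cite[Theorem~5.1(4)]{BDS}. Indeed, after relabelling the nonzero coordinates of
$z\in\ell_t$ we have $|z_n|\ll n^{-1/t}$, and $1/t>1/r+\sigma(m-1)/m$.

\subsection{Holomorphic functions}

For real $\beta$ consider the sequence
\[
x^{(\beta)}=\Big(\frac1{n^{1/r+\sigma}(\log(n+2))^\beta}\Big)_n .
\]

\begin{theorem}\label{hol}
Let $1\le r\le\infty$.
\begin{enumerate}
\item[(1)] Let $z\in B_{\ell_r}$, and suppose that $(n^\sigma z_n)_n$ belongs to
$\ell_r$ (to $c_0$ if $r=\infty$). Then $z\in\mon H_\infty(B_{\ell_r})$.
\item[(2)] If $\beta<1/r$, then no nonzero multiple of $x^{(\beta)}$ belongs to
$\mon H_\infty(B_{\ell_r})$.
\end{enumerate}
\end{theorem}

For the first part we need the Euler product.

\begin{lemma}\label{euler}
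Let $r>1$ and $0<\rho<1$. There is $K=K(r,\rho)$ such that for all $n$ and all
$a_1,\dots,a_n\in[0,\rho]$,
\[
\sum_{\kappa(\gamma)=n}\omega(\gamma)^{s'/s}a^\gamma\le Ka_n\exp\Big(K\sum_{k<n}a_k\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{growth}, the series $F(t)=\sum_{\nu\ge0}\omega(\nu)^{s'/s}t^\nu$
converges for $|t|<1$, and $F(0)=1$. So $F(t)\le1+Kt$ on $[0,\rho]$ for some $K$.
The sum in question equals $(F(a_n)-1)\prod_{k<n}F(a_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hol}, (1)]
Write $n^\sigma z_n=\veps_ny_n$, where $\veps_n>0$ decreases to $0$ so slowly that
$y$ still belongs to $\ell_r$ (to $c_0$ if $r=\infty$). Fix $\rho$ with
$\|z\|_r<\rho<1$. Put $w_n=\rho$ for $n\le N$ and $w_n=\veps_nn^{-\sigma}$ for
$n>N$. If $N$ is large, then $w$ is nonincreasing and $u=z/w$ satisfies
\[
\|u\|_r\le\|z\|_r/\rho+\|(y_n)_{n>N}\|_r<1 .
\]
Let $f\in H_\infty(B_{\ell_r})$. Applying \eqref{master}, with $\lambda$ as in
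\eqref{lambda}, to the Taylor polynomials of $f$, we obtain
\[
\sum_{\alpha\ne0}|c_\alpha(f)z^\alpha|\le W\,\|f\|_\infty\sum_{m\ge1}em\|u\|_r^m,
\qquad
W=\Big\|\big(\lambda_\gamma\,\omega(\gamma)^{1/s}\big)_{\gamma\in\N_0^{(\N)}}\Big\|_{s'} .
\]
It remains to see that $W$ is finite. If $r>1$, put $a_n=w_n^{s'}$. Then
$a_n=o(1/n)$, so $\sum_{k<n}a_k=o(\log n)$, and Lemma~\ref{euler} gives
\[
W^{s'}\le1+K\sum_na_n^2\exp\Big(K\sum_{k<n}a_k\Big)\ll\sum_nn^{-3/2}<\infty .
\]
If $r=1$, then $W\le\prod_k\sup_{\nu\ge0}\omega(\nu)w_k^\nu$. Each factor is finite
by \eqref{growth}, and equals $1$ as soon as $w_k\le1/e$.
\end{proof}

For the second part a crude random estimate is enough.

\begin{lemma}\label{random}
For all $m,n\ge1$ there is an $m$-linear form $A$ on $\ell_2^n$ whose $n^m$
coefficients are $\pm1$ and whose norm is at most $5\cdot2^m\sqrt{mn}$.
\end{lemma}

\begin{proof}
By comparison of volumes, the unit sphere of the complex space $\ell_2^n$ has a
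$\frac12$-net $\mathcal N$ with at most $25^n$ points. A linear form $\varphi$
satisfies $\|\varphi\|\le2\max_{\mathcal N}|\varphi|$, and hence
$\|A\|\le2^m\max_{\mathcal N^m}|A|$. Choose the signs independently and uniformly.
At each point of $\mathcal N^m$ the value of $A$ is a Rademacher sum whose
coefficient vector has $\ell_2$ norm $1$. By Hoeffding's inequality for its real
and imaginary parts, its modulus exceeds $t$ with probability at most
$4e^{-t^2/4}$. For $t=5\sqrt{mn}$ we have $25^{mn}\cdot4e^{-t^2/4}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hol}, (2)]
Write $x=x^{(\beta)}$ and $\tau=1/s-1/r\ge0$, so that $1/r+\sigma=1-\tau$. The
constants $c,C>0$ below depend only on $r$ and $\beta$. Given $m\ge1$, take $A$
from Lemma~\ref{random} with $n=4^m$, and define
\[
P_m(z)=A\big(z^{[1]},\dots,z^{[m]}\big),\qquad
z^{[j]}=\big(i^{-\tau}z_{im+j}\big)_{i=1}^n .
\]
Since $\sum_{i\le n}1/i\le3m$, H\"older's inequality gives
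\[
\|z^{[j]}\|_2\le\|z^{[j]}\|_s\le(3m)^\tau\|(z_{im+j})_{i=1}^n\|_r .
\]
The $m$ blocks $(z_{im+j})_i$ use disjoint sets of coordinates. For
$z\in B_{\ell_r}$ the product of their $\ell_r$ norms is therefore at most
$m^{-m/r}$, by the inequality of arithmetic and geometric means. Hence
\[
\|P_m\|_\infty\le\big(Cm^{\tau-1/r}\big)^m .
\]
For $2^m\le i\le4^m$ we have $im+j\asymp im$ and $\log(im+j+2)\asymp m$, so
$i^{-\tau}x_{im+j}\asymp m^{\tau-1-\beta}/i$. The sum of $1/i$ over this range is
$\asymp m$. Distinct coefficients of $A$ belong to distinct monomials of $P_m$, so
\[
\sum_{|\alpha|=m}|c_\alpha(P_m)x^\alpha|
=\prod_{j=1}^m\sum_{i=1}^ni^{-\tau}x_{im+j}\ge\big(cm^{\tau-\beta}\big)^m .
\]
The function $f=\sum_m2^{-m}P_m/\|P_m\|_\infty$ lies in $H_\infty(B_{\ell_r})$. If
$\beta<1/r$, then for every $t\ne0$
\[
\sum_\alpha|c_\alpha(f)(tx)^\alpha|
\ge\sum_m\Big(\frac{c|t|}{2C}\,m^{1/r-\beta}\Big)^m=\infty .\qedhere
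\]
\end{proof}

We now record the result in the form of \cite[Theorem~5.5]{BDS}.

\begin{corollary}\label{cor}
Let $1\le r\le\infty$ and $\theta\ge0$, with $\theta>0$ if $r=\infty$. Then
\[
\Big(\frac1{n^\sigma(\log(n+2))^\theta}\Big)_n\cdot B_{\ell_r}\subset\mon H_\infty(B_{\ell_r}).
\]
If $\beta>1/r$, every multiple of $x^{(\beta)}$ that lies in $B_{\ell_r}$ belongs
to $\mon H_\infty(B_{\ell_r})$. If $x^{(\beta)}\in\mon H_\infty(B_{\ell_r})$, then
$\beta\ge1/r$.
\end{corollary}

\begin{proof}
The multiplier is bounded by $1$, so the points in the first assertion lie in
$B_{\ell_r}$. They and the points in the second assertion satisfy the hypothesis
of Theorem~\ref{hol}, (1). The last assertion follows from Theorem~\ref{hol}, (2).
\end{proof}

\begin{remark}
For $1<r<2$ the ranges obtained in \cite{BDS} are $\theta>\sigma/2$ and
$\beta>\frac1{2r}+\frac12$; the larger ranges above also follow from \cite{GMMS}.
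The proviso that $x^{(\beta)}$ lie in the ball is left implicit in \cite{BDS}. It
cannot be omitted, as $r=1$ with $\beta$ close to $1$ shows.
\end{remark}

\begin{remark}
Let $1<r<\infty$ and let $p=(p_n)$ be the sequence of primes. Since $p_n\ge n$,
Theorem~\ref{hol} gives $p^{-\sigma}\cdot B_{\ell_r}\subset\mon H_\infty(B_{\ell_r})$.
No exponent $\eta<\sigma$ will do, because $p_n\ll n\log(n+2)$ shows that
$p^{-\eta}\cdot B_{\ell_r}$ contains a nonzero multiple of $x^{(0)}$. This is
\cite[Corollary~5.7]{BDS}. Moreover, if $1/t=1/r+\sigma$, small nonzero multiples
of $x^{(1/t)}$ lie in $\mon H_\infty(B_{\ell_r})\setminus\ell_t$. This is the
strictness asserted in \cite[Corollary~5.6]{BDS}.
\end{remark}

\section{The Konyagin--Queff\'elec estimate}

The proofs above bypass the partial sum estimate \cite[Theorem~4.1]{BDS}. As it is
of interest in itself, we show that for $r>1$ it too follows from \eqref{master}
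and Lemma~\ref{euler}, by Rankin's trick.

\begin{theorem}
Let $1<r\le\infty$. Let $q_k=k(\log(k+2))^\theta$ with $\frac12<\theta\le1$, or let
$q$ be the sequence of primes and $\theta=1$. Then, as $x\to\infty$, uniformly in
$f\in H_\infty(B_{\ell_r})$ and $u\in B_{\ell_r}$,
\[
\sum_{q^\alpha\le x}|c_\alpha(f)u^\alpha|\le x^\sigma
\exp\Big(\big(-2\sigma\sqrt{\theta-1/2}+o(1)\big)\sqrt{\log x\log\log x}\Big)\|f\|_\infty .
\]
\end{theorem}

\begin{proof}
Let $L=\log x$ be large and put $h=L^{\theta-1/2}/\log L$. Then $h>1$ and
$h\sum_{q_k\le x}1/q_k=O(\sqrt L)$. Let $G$ consist of $0$ and all $\gamma\ne0$
with $q^\gamma q_{\kappa(\gamma)}\le x$. If $\alpha\neq0$ and $q^\alpha\le x$, then
$\alpha^*\in G$ and $|\alpha|\le L/\log q_1$. By \eqref{master}, the sum in the
theorem is thus
\[
O\big(L^2S^\sigma\|f\|_\infty\big),\qquad S=\sum_{\gamma\in G}\omega(\gamma)^{s'/s}.
\]
Fix $n$ with $q_n\le x$. Put $\delta=\min(\frac12,\log h/\log q_n)$ and
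$a_k=q_k^{\delta-1}$, so that $a_k\le\min(q_1^{-1/2},h/q_k)$ for $k\le n$. Every
$\gamma\in G$ with $\kappa(\gamma)=n$ satisfies $1\le x^{1-\delta}a^\gamma a_n$. By
Lemma~\ref{euler}, these $\gamma$ contribute to $S$ at most
\[
Kx^{1-\delta}a_n^2\exp\Big(K\sum_{k<n}a_k\Big)
\le\frac1{q_n}\cdot\frac x{q_nx^\delta}\,e^{O(\sqrt L)} .
\]
For large $L$ we have, uniformly in $n$,
\[
\log(q_nx^\delta)\ge\min\Big(\frac L2,\ \log q_n+\frac{L\log h}{\log q_n}\Big)\ge2\sqrt{L\log h}.
\]
Summing over $n$ gives $S\le x\exp\big(-2\sqrt{L\log h}+O(\sqrt L)\big)$. Since
$\log h\sim(\theta-\frac12)\log L$, the claim follows.
\end{proof}

\end{document}
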